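\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathrm{be}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmo}{\mathrm{o}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\title{Full asymptotics near arbitrary transition points}
\author{Claude}
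\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct complete asymptotic expansions for linear systems of ODEs whose coefficients are meromorphic in a real variable and a small parameter. The system may have any size, and no hypothesis is placed on its transition points. After finitely many blowups there are local fundamental matrices $Ge^{\Theta}$, with $\Theta$ diagonal and $G,G^{-1},\Theta$ polyhomogeneous. At a singular endpoint a slightly weaker statement holds. This extends Sussman's theorem on Schr\"odinger operators with potential $\pm z^\kappa W(z)$, $\kappa\geq -1$ an integer. We also prove a local normal form with any number of parameters. For smooth coefficients we prove the theorem under finite-order conditions, which cover every real $\kappa$ as well as coalescing turning points. Counterexamples show that neither the finite-order condition nor the weakening at the endpoint can be dropped.
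\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns linear ODEs with a small parameter, near the points where the Liouville--Green approximation fails. Consider the system
\begin{equation}\label{eq:sys}
\partial_z u=A(z,h)u,\qquad A=A_0/D,
\end{equation}
for $u\in\bbC^n$ and $0<z\leq Z$. The matrix $A_0$ and the scalar $D$ are complex-valued and real-analytic near $[0,Z]\times\{0\}$, and $D\neq0$ wherever $z,h>0$. The main example is $D=z^ah^b$. Scalar equations of any order are included through their companion systems. The problem is to expand the solutions as $h\to0^+$, uniformly in $z$.

Sussman \cite{Sus} solved this problem for the operators
\begin{equation}\label{eq:P}
P=-h^2\partial_z^2+\varsigma z^\kappa W(z)+h^2\psi(z,h),\qquad \varsigma=\pm1,\quad W>0,
\end{equation}
with smooth $W$ and integer $\kappa\geq-1$. He showed that the solutions become exponential-polyhomogeneous after one blowup of the corner $z=h=0$. He left open the cases $\kappa\leq-2$ and $\kappa\notin\mathbb{Z}$, terms of size $h$ in the potential, and coalescing turning points \cite[Remarks 1.2, 1.3 and \S1.6]{Sus}.

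Our main theorem says that finitely many blowups suffice for every system \eqref{eq:sys}. The terminology is explained in \S\ref{subsec:comp} and \S\ref{subsec:primer}.

\begin{theorem}\label{thm1}
There is a manifold-with-corners $X$, obtained from the $(z,h)$-rectangle by finitely many blowups of points over $h=0$, with the following properties. Let $p\in X$ lie over $[0,Z]\times\{0\}$, and suppose that $p$ is not the low corner.
\begin{enumerate}
\item[(a)] Near $p$, the system \eqref{eq:sys} has a fundamental matrix $Ge^{\Theta}$, where $\Theta$ is diagonal and $G$, $G^{-1}$, $\Theta$ are polyhomogeneous.
\item[(b)] Every solution whose value at $z=Z$ is exponential-polyhomogeneous in $h$ is exponential-polyhomogeneous near $p$. It is given by the connection formula \eqref{eq:connection}.
\end{enumerate}
\end{theorem}

The low corner is the one point where the lift of $\{z=0\}$ meets the boundary over $h=0$. There we obtain an expansion to any prescribed order once $h$ is small enough, depending on the order. This is part of the more precise Theorem \ref{thm2}. Proposition \ref{prop:low} shows that (a) itself can fail at that point.

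The results go beyond \cite{Sus} in three ways.
\begin{enumerate}
\item The order of the equation and the nature of its transition points are unrestricted. Eigenvalues of $A$ may collide, or agree to high order. The endpoint $z=0$ may be an irregular singularity, or a regular one with varying indicial roots.
\item Locally, any number of parameters is allowed (Theorem \ref{thm2}(ii)). This includes turning points and poles that merge as a parameter independent of $h$ varies.
\item Analyticity can be replaced by finite-order conditions (Theorem \ref{thm3}). In particular we treat \eqref{eq:P} for every real $\kappa$, and every smooth real potential $\mathsf V(z,h)$ such that $\mathsf V(\cdot,0)$ has only zeros of finite order. Theorem 1 of \cite{Sus} is a special case.
\end{enumerate}

\begin{remark}[The role of $G^{-1}$]
A function whose derivatives are all $O(e^{C/h})$ equals $e^{2C/h}$ times a function vanishing to infinite order at $h=0$. So the bare assertion that a solution is exponential-polyhomogeneous says little. The substance of Theorem \ref{thm1} is the polyhomogeneity of both $G$ and $G^{-1}$, which excludes such representations.
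\end{remark}

\subsection{The compactification}\label{subsec:comp}
Let $X_0=[0,Z')_z\times[0,h_0)_h$, where $Z'>Z$ and $h_0>0$ are such that the hypotheses hold on $X_0$. To blow up a boundary point is to introduce polar coordinates around it. We blow up only points over $h=0$, so the interior never changes. The boundary of $X$ over $h=0$ is a chain of edges, one for each length scale of the problem. As in \cite{Sus}, the lift of $\{z=0\}$ is called $\be$. It meets the chain at the \emph{low corner}.

For $\kappa>-2$ put $\nu=(\kappa+2)/2$. Sussman's space $M_\kappa$ is the quasihomogeneous blowup of $z=h=0$ with the two charts
\begin{equation}\label{eq:M}
(z,\ hz^{-\nu})\qquad\text{and}\qquad(zh^{-1/\nu},\ h^{1/\nu}).
\end{equation}
The origin of the second chart is the low corner. The origin of the first is the \emph{high corner}.

\subsection{Bibliographic remarks}
The classical theory is presented by Olver \cite{Olv} and Wasow \cite{Was}. Iwano and Sibuya \cite{IS} used a characteristic polygon to divide a neighborhood of a turning point into regions, and reduced the order of the equation in each. The reduced equations can have secondary turning points. Particular families were then matched by Nakano \cite{Nak} and others. Composite expansions are developed in \cite{FS}, and the simple turning point is treated by blowup in \cite{KS}.

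The closest works are \cite{Sus} and the thesis of Sobotta, which we know through the account in \cite[\S1.6]{Sus}. Sobotta uses Newton polygons and iterated blowups to construct $O(h^\infty)$-quasimodes for a wide class of equations of higher order. The passage to exact solutions is reported there as open. We know of no earlier theorem covering all systems \eqref{eq:sys}.

Mochizuki \cite{Moc} and Kedlaya \cite{Ked} resolved the turning points of flat meromorphic connections, as conjectured by Sabbah. Their setting requires a compatible differential equation in the parameter, which \eqref{eq:sys} does not have.

Lafitte, Williams and Zumbrun \cite{LWZ} showed that a smooth system with distinct eigenvalues may admit no bounded diagonalization near a point where the real part of an eigenvalue difference changes sign. We blow up such points as well.

Most of our tools are classical: Sibuya's splitting lemma and the shearing transformation (see \cite{Was}), Katz's cyclic vector \cite{Katz}, the Poincar\'e--Dulac normal form, Sternberg's treatment of flat remainders \cite{Ste}, and Levinson's integral equation \cite{Lev}. With several parameters we use a theorem of Belotto da Silva \cite{Bel}. The plan of constructing quasimodes and then removing the error follows \cite{Sus}. The main new step is Proposition \ref{prop:key}, which shows that the appearance of further turning points comes to an end.

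\subsection{Primer on exponential-polyhomogeneity}\label{subsec:primer}
We use the definitions of \cite{Mel} and \cite[\S1.4]{Sus}. A function is \emph{polyhomogeneous} if, at each boundary edge $\{\varrho=0\}$, it has an expansion in terms $\varrho^a(\log\varrho)^j$ with coefficients polyhomogeneous on that edge. The exponents are constants, only finitely many terms have $\re a$ below any given bound, and the remainder estimates persist under vector fields tangent to the boundary. Replacing $\varrho$ by a positive power of itself does not change this class. A function is \emph{exponential-polyhomogeneous} if it is a finite sum of terms $fe^\theta$ with $f,\theta$ polyhomogeneous.

\subsection{Concluding remarks}
The variable $z$ is real throughout. With several parameters our result is local, and we do not derive a connection formula. We do not optimize the number of blowups or the index sets. Nor do we extend the Langer-type representation in \cite[Theorem 2]{Sus}.

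\section{Examples}

The first example shows why blowups must be iterated. The other two show the limits of Theorem \ref{thm1}. None is used later.

\subsection{A secondary turning point}
Consider $h^2u''=(z^3-h)u$, which appears in \cite{Nak}. With $z=h^{1/3}t$ it becomes $u_{tt}=h^{-1/3}(t^3-1)u$. This is again singularly perturbed, and it has a turning point at $t=1$. With $t=1+h^{1/9}s$ it becomes $u_{ss}=(3s+O(h^{1/9}))u$. Near the endpoint, $z=h^{1/2}r$ gives $u_{rr}=(-1+O(h^{1/2}))u$. So $X$ has edges for the scales $z\sim1$, $z\sim h^{1/3}$, $|z-h^{1/3}|\sim h^{4/9}$ and $z\sim h^{1/2}$.

\subsection{Resonances at the low corner}
\begin{proposition}\label{prop:low}
For the system $z\partial_zu_1=h^{-1}u_1+e^zu_2$, $\partial_zu_2=0$, there is no $X$ on which Theorem \ref{thm1}(a) holds at the low corner.
\end{proposition}
\begin{proof}
Otherwise $\Pi=G\diag(1,0)G^{-1}$ is a polyhomogeneous projection of rank one with $\partial_z\Pi=[A,\Pi]$. Then $\Pi_{21}=c(h)z^{-1/h}$. A polyhomogeneous function is $O(z^{-C})$ with $C$ independent of $h$, so $\Pi_{21}=0$ for small $h$. Replacing $\Pi$ by $1-\Pi$ if necessary, we get $\Pi_{11}=0$, $\Pi_{22}=1$ and
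\[
z\partial_z\Pi_{12}=h^{-1}\Pi_{12}+e^z .
\]
Fix a large integer $k$, and let $a_j(h)$ be the coefficient of $z^k(\log z)^j$ in $\Pi_{12}$. These functions are continuous, and all but finitely many vanish. They satisfy $(k-1/h)a_j+(j+1)a_{j+1}=\delta_{j0}/k!$. Descending induction gives $a_j=0$ for $j\geq1$. The equation for $j=0$ then fails at $h=1/k$.
\end{proof}

\subsection{A zero of infinite order}
\begin{proposition}\label{prop:flat}
Let $\mathsf V(z)$ be smooth. Suppose that it vanishes to infinite order at $z_0\in(0,Z)$, but not identically near $z_0$. Then there is no $X$ on which Theorem \ref{thm1}(a) holds for $h^2u''=\mathsf Vu$ at all points over $(z_0,0)$.
\end{proposition}
\begin{proof}
We may assume that $z_0$ is a limit from the right of points where $\mathsf V\neq0$. Let $p$ be the end over $z_0$ of the lift of $\{h=0,\ z>z_0\}$. Suppose that (a) holds at $p$, and let $u_1,u_2$ be the corresponding solutions. Then
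\[
b=\frac{u_1u_2}{u_1u_2'-u_1'u_2}=\frac{G_{11}G_{12}}{\det G}
\]
is polyhomogeneous, and differentiation gives $4\mathsf Vb^2=h^2(1+2bb''-b'^2)$.

Work on a compact interval near $z_0$ on which $\mathsf V\neq0$. If $b,b',b''$ are $O(h^s)$, the identity gives $b=O(h^{\min(1,1+s)})$. By polyhomogeneity, the same bound holds for $b'$ and $b''$ with an arbitrarily small loss in the exponent. Iterating, we reach $s>0$. Hence $b/h\to\pm(4\mathsf V)^{-1/2}$.

So, wherever $\mathsf V\neq0$, the coefficient of $h$ in the expansion of $b$ is $\pm(4\mathsf V)^{-1/2}$. This coefficient is polyhomogeneous at $p$, hence $O(|z-z_0|^{-C})$. That contradicts the flatness of $\mathsf V$.
\end{proof}

\section{A more precise theorem}

\subsection{Cells and allowed singularities}
A \emph{cell} is a box $[0,\delta)^{m_0}\times(-\delta,\delta)^{m-m_0}$, with coordinates $x$ and center $p=0$, together with a vector field $V$ of one of two kinds:
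\[
V=\partial_{x_m},\ \ m>m_0\quad(\text{\emph{regular}}),\qquad\qquad V=\sum_i c_ix_i\partial_{x_i},\ \ c_i\in\bbQ\quad(\text{\emph{singular}}).
\]
We call $x_1,\dots,x_{m_0}$ the boundary variables. A variable is \emph{moving} if $Vx_i\not\equiv0$. We write $x=(x',x'')$, where $x'$ collects the moving variables. In a singular cell we require some boundary variable $x_i$ to be moving, and we put $\tau=c_i^{-1}\log x_i$. In a regular cell we put $\tau=x_m$. Thus $V\tau=1$. Every point of a cell is itself the center of a cell with the same $V$: if $c_ix_i\neq0$ there, use $c_i^{-1}\log|x_i|$ and the first integrals $x_j|x_i|^{-c_j/c_i}$ as coordinates. We shrink cells freely.

Let $\calO$ be the ring of complex germs at $p$ that are analytic once the boundary variables are replaced by their $q$th roots, for some $q$. The word \emph{smooth} allows the same ramification. A \emph{monomial} is a product of nonnegative rational powers of the boundary variables, times a real unit of $\calO$. Let $\calM$ consist of the quotients of elements of $\calO$ by monomials. Two elementary facts will be used often: $V\mu/\mu\in\calO$ for every monomial $\mu$, and a bounded element of $\calM$ lies in $\calO$.

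Our cells map to the space of $(z,h)$, and $V=\ell\,\partial_z$ for a monomial $\ell$. So \eqref{eq:sys} reads $Vu=\ell Au$. The substitution $u=Tv$ turns $Vu=Bu$ into $Vv=T[B]v$, where
\[
T[B]=T^{-1}BT-T^{-1}VT.
\]

On $X_0$ we take $V=z\partial_z$ at the origin and $V=\partial_z$ elsewhere. Computing in projective coordinates shows that every point of $X$ over $h=0$ is the center of a cell. The cell is regular at interior points of edges. At corners, $V$ is a constant multiple of $x_1\partial_{x_1}-cx_2\partial_{x_2}$, with $c=0$ at the low corner and $c>0$ at the others.

A function is \emph{eventually smooth} if for each $K$ there is $\delta_K>0$ such that it is $C^K$, up to the boundary, on the part of the cell where $|x''|<\delta_K$. At the low corner this means that it is $C^K$ for $h<h_K$.

\subsection{Statement of main theorem}
We say that \eqref{eq:sys} is \emph{resolved} at $p$ if, on a cell centered at $p$, it has a fundamental matrix
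\begin{equation}\label{eq:U}
U=T\,F\,e^{\tau N}e^{\Theta}
\end{equation}
with the following properties:
\begin{itemize}
\item $T$ and $T^{-1}$ have entries in $\calM$;
\item $F$ and $F^{-1}$ are eventually smooth;
\item $N$ is smooth, $N(p)$ is nilpotent, the eigenvalues of $N$ are constant along the orbits of $V$, and $N=0$ if the cell is regular;
\item $\Theta$ is diagonal, with entries in $\calM+\tau\calM$.
\end{itemize}

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] There is an $X$ as in Theorem \ref{thm1} such that \eqref{eq:sys} is resolved at every point over $[0,Z]\times\{0\}$. Except possibly at the low corner, $F$ is smooth.
\item[(ii)] Let $h\in\bbR^d$. Let $A_0,D$ be real-analytic near a compact set $\mathcal K\subset\bbR_z\times\bbR^d_h$, with $D$ nowhere locally zero. There are finitely many cells, each with a map to $\bbR^{1+d}$, such that \eqref{eq:sys} is resolved at every point of each cell. The maps are composites of local blowups and power substitutions, and they embed the interiors as open sets. The images of suitable compact subsets of the cells cover a neighborhood of $\mathcal K$.
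\end{enumerate}
\end{theorem}

By compactness, for each $K$ the neighborhood in (ii) is covered by finitely many representations \eqref{eq:U} in which $F$ is $C^K$.

In the next theorem the coefficients are smooth on $X_0$, unless stated otherwise. Scalar equations are identified with their companion systems.

\begin{theorem}\label{thm3}
Theorem \ref{thm1} and Theorem \ref{thm2}(i) hold, with $\calO$ replaced by the smooth germs, for the following two classes of equations.
\begin{enumerate}
\item[(a)] $u''=(z^{-a}h^{-b}W(z,h)+z^{-2}\psi(z,h))u$, where $a,b\in\bbQ$, $W$ is real, and $W(\cdot,0)$ has no zero of infinite order. If $a>2$, we also assume that $W(0,\cdot)$ is not flat at $h=0$.
\item[(b)] $(h\partial_z)^nu+\sum_{j=1}^na_j(z,h)(h\partial_z)^{n-j}u=0$, provided that the following holds on each side of each point $z_0$. The roots $\xi_j(z)$ of $\xi^n+\sum_j a_j(z,0)\xi^{n-j}$ are smooth functions of some $|z-z_0|^{1/q}$. For $j\neq k$, the difference $\xi_j-\xi_k$ is not flat at $z_0$, and its real part is either not flat at $z_0$ or identically zero.
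\end{enumerate}
For the operator \eqref{eq:P}, the space can be named explicitly.
\begin{enumerate}
\item[(c)] Let $\kappa\in\bbR$. Take $X=M_\kappa$ if $\kappa>-2$, and $X=X_0$ if $\kappa<-2$. If $\kappa=-2$, take $X_0$ or any $M_{\kappa'}$. Suppose that, locally on $X$, $z^2\psi$ is a smooth function of the coordinates and of finitely many positive powers of the boundary variables. Then parts (a) and (b) of Theorem \ref{thm1} hold on $X$ for $Pu=0$. They hold at the low corner too if $\kappa<-2$, or if $\kappa>-2$ and $z^2\psi$ is constant on $\be$.
\end{enumerate}
\end{theorem}

The hypothesis on $\psi$ in (c) holds if $z^2\psi$ is smooth on $X$ or on $X_0$. So (c) contains \cite[Theorem 1]{Sus}, and it confirms the exponential-polyhomogeneity predicted in \cite[Remarks 1.2, 1.3]{Sus}.

\subsection{Sketch of proof}
After describing the blowups in \S\ref{sec:mod}, we proceed in three steps.
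\begin{enumerate}
\item In \S\ref{sec:red} we bring the system to the form $Vv=(\Phi+R)v$, with $\Phi$ diagonal and $R$ bounded. Once the trace is removed and the coefficients are monomialized, the system is either bounded or splits into two smaller ones. We split only to finite order, so the blocks stay analytic and can be monomialized in turn. A bound on the poles of the gauge transformation, depending only on $n$, tells us in advance which order is enough.
\item In \S\ref{sec:quasi} we simplify $R$, modulo errors vanishing to infinite order.
\item In \S\ref{sec:error} we remove these errors.
\end{enumerate}
The steps are assembled in \S\ref{sec:main}. Theorem \ref{thm1} is deduced in Appendix \ref{app:ivp}, and Theorem \ref{thm3} in Appendix \ref{app:smooth}.

\section{Modifications}\label{sec:mod}

We prove the two parts of Theorem \ref{thm2} together. In setting (i), a \emph{modification at $p$} is a finite sequence of blowups of points over $p$. In setting (ii), it is a finite family of cells, mapped to the given cell as in Theorem \ref{thm2}(ii) and covering a neighborhood of $p$ in the sense stated there.

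In both settings the vector field of a new cell is $V'=gV$ with $g$ a monomial, so that $Vu=Bu$ becomes $V'u=gBu$. In setting (ii) this is part of the definition. In setting (i) it is a computation: $g$ defines the new edge if we blow up an interior point of an edge, and $g$ is constant if we blow up a corner.

All the properties that we arrange are open. So if one of them can be achieved by a further modification at each point over $p$, then by compactness it can be achieved by a single modification at $p$. In setting (i) this means performing finitely many sequences of point blowups together, and we apply it only to properties that persist under further blowups. We use this patching without further comment.

\begin{lemma}\label{lem:princ}
Let $f_1,\dots,f_r\in\calO$ be not all zero. In setting (i), assume that they have no common zero in the interior. There is a modification such that, at each point over $p$, we have $f_j=\eta\tilde f_j$, where $\eta$ is a monomial and the $\tilde f_j\in\calO$ do not all vanish at that point.
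\end{lemma}
\begin{proof}
In setting (i), put $\Sigma=\sum|f_j|^2$. The product of the conjugates of $\Sigma$, under multiplication of the $x_i^{1/q}$ by $q$th roots of unity, is a nonzero real-analytic function of $x$. By embedded resolution of plane curves, finitely many point blowups give this product normal crossings with the boundary. Since $\Sigma$ divides it in $\calO$, unique factorization shows that $\Sigma$ is a unit times a product of powers of local coordinates. As $\Sigma>0$ in the interior, $\Sigma=\eta^2$ for a monomial $\eta$. The quotients $f_j/\eta$ are bounded, so they lie in $\calO$, and their squared moduli sum to $1$.

In setting (ii) we use \cite[Theorem 1.1]{Bel}. For one-dimensional foliations it says the following. Take a real-analytic manifold with a normal crossings divisor, a nowhere zero coherent ideal, and a foliation tangent to the divisor. Suppose that the foliation is saturated among vector fields tangent to the divisor, and is locally generated by $\partial_{x_m}$ or by $\sum c_ix_i\partial_{x_i}$, $c_i\in\bbQ$, in coordinates adapted to the divisor. Then, near any compact set, there are finitely many composites of local blowups after which the ideal is locally generated by a monomial in the total divisor and the foliation again has this form. The images of suitable compact sets cover a neighborhood of the given one.

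Make a power substitution, so that the $f_j$ are analytic. Apply the theorem to their real and imaginary parts, the divisor $x_1\cdots x_{m_0}=0$, and the foliation generated by $V$. Keep those local orthants of the total divisor that map into our cell. The new generator $V'$ is nonsingular off the divisor. Hence, if it is singular, some boundary variable is moving, and we have cells.

Write $V'=gV$. If $V$ is regular, then $g=V'x_m$. Otherwise $g=c_i^{-1}V'x_i/x_i$ for a moving boundary variable $x_i$, which pulls back to a monomial. In both cases $g$ is analytic. It is a monomial because $V'$ vanishes on no complex hypersurface outside the divisor.
\end{proof}

\begin{lemma}\label{lem:toric}
Given finitely many quotients of monomials, there is a modification with constant $g$ after which they are totally ordered by divisibility at each point.
\end{lemma}
\begin{proof}
In setting (i) only corners need attention, and blowing them up runs the Euclidean algorithm on the exponents. In setting (ii), regard the differences of the exponent vectors as linear forms on $\bbR_{\geq0}^{m_0}$. Subdivide this cone into unimodular cones on which each form has one sign. The corresponding monomial substitutions cover the cell, and they preserve the form of $V$.
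\end{proof}

\section{Reduction to diagonal form}\label{sec:red}

A system $Vv=(\Phi+R)v$ is \emph{reduced} if $\Phi=\diag(\phi_1,\dots,\phi_n)$ has entries in $\calM$ and $R$ has entries in $\calO$. This property persists under modifications.

\subsection{Splitting}
Fix a decomposition of $\bbC^n$ into two blocks. Write $B=B^\rmd+B^\rmo$ for the diagonal and off-diagonal parts of a matrix. For a monomial $\eps$ and an off-diagonal $w$, put
\[
\calR(w)=B^\rmo+B^\rmd w-wB^\rmd-wB^\rmo w-\eps Vw .
\]
Multiplying out gives
\begin{equation}\label{eq:split}
(1+w)[\eps^{-1}B]=\eps^{-1}\big(B^\rmd+B^\rmo w+(1+w)^{-1}\calR(w)\big).
\end{equation}
Note that $B^\rmd+B^\rmo w$ is block diagonal.

\begin{lemma}\label{lem:split}
Let $B$ have entries in $\calO$, or smooth entries. Suppose that $B^\rmo(p)=0$ and that the two blocks of $B(p)$ have no common eigenvalue. Then there are off-diagonal $w_0,w_1,\dots$ of the same class, on a common neighborhood of $p$, such that $w_0(p)=0$ and $\calR(\sum_{j<r}\eps^jw_j)$ is divisible by $\eps^r$ for every $r$.
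\end{lemma}
\begin{proof}
The map $w\mapsto[B(p),w]$ is invertible on off-diagonal matrices. By the implicit function theorem, the algebraic part of $\calR$ has a zero $w_0$ with $w_0(p)=0$, and its linearization $\calL$ at $w_0$ is invertible near $p$. Then $\calR(w_0)=-\eps Vw_0$. If $\calR(\sum_{j<r}\eps^jw_j)=\eps^rf$ with $r\geq1$, take $w_r=-\calL^{-1}f$. This gains a factor of $\eps$, because $V\eps$ is divisible by $\eps$.
\end{proof}

\subsection{Removal of turning points}
Call a constant matrix \emph{cyclic} if it has a cyclic vector. Companion matrices are cyclic, and so are the blocks of a block diagonal cyclic matrix.

\begin{proposition}\label{prop:key}
Let $B$ have entries in $\calO$, with $B(p)$ cyclic, and let $\mu,\eps$ be monomials. There is a modification such that, at each point over $p$, the system $Vu=(\mu/\eps)Bu$ is reduced by a substitution $u=Tv$ for which $\eps^{n(n-1)/2}T^{\pm1}$ have entries in $\calO$.
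\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By Lemma \ref{lem:toric} we may assume that $\mu/\eps\in\calO$, or else that $\eps/\mu$ is a monomial vanishing at $p$. In the first case take $T=1$. In the second, replace $\eps$ by its divisor $\eps/\mu$. So assume $\mu=1$ and $\eps(p)=0$.

\emph{Removing the trace.} Let $e$ be a constant row vector that is cyclic for $B(p)$, and put $f=eu$. Then $(\eps V)^jf=e_ju$, where $e_j$ has entries in $\calO$ and $e_j(p)=eB(p)^j$. So $e_0,\dots,e_{n-1}$ form a basis over $\calO$, and the system is equivalent to an equation
\[
V^nf+b_1V^{n-1}f+\dots+b_nf=0,\qquad \eps^jb_j\in\calO .
\]
Put $\phi=-b_1/n$ and $\tilde V=V-\phi$. The equation becomes
\[
\tilde V^nf+\tilde b_2\tilde V^{n-2}f+\dots+\tilde b_nf=0,\qquad\eps^j\tilde b_j\in\calO .
\]
The vector $(\eps^j\tilde V^jf)_{0\leq j<n}$ is related to $u$ by an element of $\mathrm{GL}_n(\calO)$.

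\emph{Shearing.} Apply Lemma \ref{lem:princ} to $\eps^{n!}$ and the functions $(\eps^j\tilde b_j)^{n!/j}$. They have no common interior zero, since $\eps$ is among them. At a point over $p$, call the resulting monomial $\eta^{n!}$, and put $\eps_1=\eps/\eta$. Then $\eps_1$ is a monomial. The functions $\beta_j=\eps_1^j\tilde b_j$ are bounded, so they lie in $\calO$. Moreover
\begin{equation}\label{eq:nocommon}
\eps_1,\beta_2,\dots,\beta_n\quad\text{have no common zero.}
\end{equation}
The vector $v=(\eps_1^j\tilde V^jf)_{0\leq j<n}$ is related to $u$ by a matrix $T_0$ such that $\eps^{n-1}T_0^{\pm1}$ have entries in $\calO$. With $V'=gV$, it satisfies
\begin{equation}\label{eq:sheared}
V'v=\Big(g\phi+\frac{g}{\eps_1}\mathsf C+\frac{V'\eps_1}{\eps_1}\diag(0,\dots,n-1)\Big)v ,
\end{equation}
where $\mathsf C$ is the companion matrix of $\xi^n+\beta_2\xi^{n-2}+\dots+\beta_n$. The last term of \eqref{eq:sheared} has entries in $\calO$. The scalar $g\phi$ is unaffected by substitutions and can be added to $\Phi$ at the end, so we omit it.

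Apply Lemma \ref{lem:toric} to $g$ and $\eps_1$. At a point $p'$ where $g/\eps_1\in\calO$, the system is reduced. At any other point $p'$, the quotient $\eps_2=\eps_1/g$ is a monomial that vanishes at $p'$ and divides $\eps$.

\emph{Splitting.} At such a point $\eps_1(p')=0$, so some $\beta_j(p')\neq0$ by \eqref{eq:nocommon}. Thus $\mathsf C(p')$ has trace zero and is not nilpotent. It therefore has at least two distinct eigenvalues. A constant conjugation makes it block diagonal, with two cyclic blocks having no common eigenvalue. By Lemma \ref{lem:split} with $r=n^2$ and by \eqref{eq:split}, an element of $\mathrm{GL}_n(\calO)$ transforms the system into
\[
V'v=\big(\eps_2^{-1}(B_1\oplus B_2)+\eps_2^{\,n^2-1}E\big)v .
\]
Here $B_1,B_2,E$ have entries in $\calO$, and $B_1(p'),B_2(p')$ are cyclic.

Apply the inductive hypothesis to the first block. At each point of the resulting modification the second block has the form $(\mu'/\eps_2)B_2$, with $\mu'$ a monomial, so we may apply the hypothesis to it as well. The first block stays reduced. We obtain $T_1,T_2$ such that $\eps_2^{(n-1)(n-2)/2}T_i^{\pm1}$ have entries in $\calO$. Since $n^2-1\geq(n-1)(n-2)$, conjugation by $T_1\oplus T_2$ leaves the entries of $\eps_2^{\,n^2-1}E$ in $\calO$. So the whole system is reduced. The total power of $\eps$ required is $(n-1)+(n-1)(n-2)/2=n(n-1)/2$.
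\end{proof}

\begin{proposition}\label{prop:reduced}
After a modification, \eqref{eq:sys} is reduced at each point by some $T\in\mathrm{GL}_n(\calM)$.
\end{proposition}
\begin{proof}
Applying Lemma \ref{lem:princ} to $D$, we may assume that $A$ has entries in $\calM$. We use Katz's cyclic vector \cite{Katz}. For a row vector $e$ put $\nabla e=\partial_ze+eA$, so that $\partial_z(eu)=(\nabla e)u$. Define rows $f_0,\dots,f_{n-1}$ recursively by requiring $\sum_{j\leq i}\binom ij\nabla^{i-j}f_j$ to be the $i$th standard basis vector, for $0\leq i<n$. For $a\in\bbR$ let $e=\sum_j(z-a)^jf_j/j!$. By the Leibniz rule,
\[
\det(e,\nabla e,\dots,\nabla^{n-1}e)=\Delta(z-a),
\]
where $\Delta$ is a polynomial whose coefficients lie in $\calM$ and are independent of $a$, and $\Delta(0)=1$.

Clear the denominators of these coefficients and apply Lemma \ref{lem:princ} to them. This is allowed because one of them is a monomial. At each point, $\Delta$ is then a quotient of monomials times a polynomial over $\calO$ that is nonzero at the point. For all but finitely many $a$, therefore, $\Delta(z-a)$ is invertible in $\calM$.

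So the system is equivalent over $\calM$ to a scalar equation $V^nf+\sum b_jV^{n-j}f=0$ for $f=eu$, with $b_j\in\calM$. Choose a monomial $\eps$ with $\eps^jb_j\in\calO$. The vector $v=(\eps^jV^jf)_{0\leq j<n}$ satisfies $Vv=\eps^{-1}Bv$, where $B$ is a companion matrix plus a diagonal matrix, both over $\calO$. Such a matrix is cyclic, so Proposition \ref{prop:key} applies.
\end{proof}

\subsection{Preparation of the phases}
Write $\phi_{jk}=\phi_j-\phi_k$. A reduced system is \emph{prepared} at $p$ if the following hold for all $j,k$.
\begin{enumerate}
\item[(P1)] Either $\phi_{jk}=0$, or $\eps_{jk}\phi_{jk}$ is a unit for some monomial $\eps_{jk}$ vanishing at $p$. The $\eps_{jk}$ are totally ordered by divisibility.
\item[(P2)] Either $\re\phi_{jk}\in\calO$, or $\eps'_{jk}\re\phi_{jk}$ is a unit for some monomial $\eps'_{jk}$ vanishing at $p$.
\end{enumerate}

\begin{lemma}\label{lem:prep}
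A reduced system becomes prepared at each point after a modification.
\end{lemma}
\begin{proof}
Write each $\phi_{jk}$ and each $\re\phi_{jk}$ as $f/\eps$, with $f\in\calO$ and $\eps$ a monomial, and apply Lemma \ref{lem:princ} to the pair $f,\eps$. We obtain:
\begin{equation}\label{eq:star}
\text{each $\phi_{jk}$ and $\re\phi_{jk}$ lies in $\calO$ or is a unit times a quotient of monomials.}
\end{equation}
This persists under further modifications. Now apply Lemma \ref{lem:toric} to these quotients together with $1$. In setting (i) this step is performed last, at the finitely many corners. Finally, the relation $\phi_{jk}\in\calO$ is an equivalence relation on the indices. Replace each $\phi_j$ by a representative of its class, and absorb the difference into $R$.
\end{proof}

\section{Quasimodes}\label{sec:quasi}

Analyticity plays no further role. From here through Proposition \ref{prop:normal}, we take a prepared system with $\calO$ replaced by the smooth germs. After a power substitution, all data are smooth in $x$. We absorb units, so that monomials are pure products of integer powers. For use in Appendix \ref{app:smooth}, we allow real weights $c_i$, provided that
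\begin{equation}\label{eq:disc}
\text{the numbers $\langle c,\alpha\rangle=\textstyle\sum c_i\alpha_i$ have no finite accumulation point, or $x''$ is absent.}
\end{equation}
Here $\alpha$ ranges over multi-indices in $x'$. Rational weights satisfy \eqref{eq:disc}.

A \emph{normal form} is a matrix $\Phi+S+N$, where $S$ is constant and diagonal, $N$ is smooth and commutes with $\Phi$, $N(p)$ is nilpotent, and
\begin{equation}\label{eq:VN}
VN=[S,N].
\end{equation}
In a regular cell we require $S=N=0$. By \eqref{eq:VN}, the matrix $N_0=e^{-\tau S}Ne^{\tau S}$ satisfies $VN_0=0$. Hence the eigenvalues of $N$ are constant on orbits, and
\begin{equation}\label{eq:U0}
U_0=e^{\tau N}e^{\tau S}=e^{\tau S}e^{\tau N_0}\qquad\text{satisfies}\qquad VU_0=(S+N)U_0 .
\end{equation}

Let $\eps$ be the $\eps_{jk}$ that is divisible by all the others, or $\eps=1$ if $\Phi$ is scalar. Put
\[
\rho=\eps|x'|\ \text{ in a singular cell},\qquad\rho=\eps\ \text{ in a regular cell}.
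\]
A function is \emph{$\rho$-negligible} if, for each $K$, it is $C^K$ on some set $\{|x''|<\delta_K\}$ and its derivatives of order at most $K$ are $O(\rho^K)$ there. Multiplication by an eventually smooth function preserves this property.

Call the system \emph{tame} if the cell is regular, or if each $\eps_{jk}$ and each $\eps'_{jk}$ contains a moving variable. In the tame case all the estimates below hold with $\delta_K$ independent of $K$.

\begin{lemma}\label{lem:quasi1}
If $\Phi$ is not scalar, there are a decomposition into two blocks and a smooth invertible $T$ such that $T[\Phi+R]=\Phi+(R_1\oplus R_2)+E$, with $R_1,R_2$ smooth and $E$ $\rho$-negligible.
\end{lemma}
\begin{proof}
The matrix $B=\eps(\Phi-\phi_1+R)$ is smooth, and $B(p)$ is diagonal but not scalar. Let the first block consist of the indices $j$ with $B_{jj}(p)=0$. Sum the series of Lemma \ref{lem:split} by Borel's method, as
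\[
w=w_0+\sum_{j\geq1}\chi(\lambda_j\eps)\eps^jw_j ,
\]
where $\chi$ is a cutoff and $\lambda_j\to\infty$ rapidly. Then $\calR(w)$ is flat along $\{\eps=0\}$. Since $B^\rmo=\eps R^\rmo$, formula \eqref{eq:split} gives the asserted form, with $R_1\oplus R_2=R^\rmd+R^\rmo w$ and $E=\eps^{-1}(1+w)^{-1}\calR(w)$. This finishes the proof if the cell is regular. It also does so if $\eps$ contains a moving variable, since then $\eps^2=O(\rho)$.

Suppose now that the cell is singular and $\eps=\eps(x'')$. The field $V$ vanishes on $\{x'=0\}$. So, inductively, the $w_j$ with $j\geq1$ vanish there, and so does $\calR(w)$. We correct the higher Taylor coefficients in $x'$ in order of degree. Adding $x'^\alpha v_\alpha(x'')$ to $w$ changes the coefficient of $x'^\alpha$ in $\calR(w)$ by
\[
\big(\calL|_{x'=0}-\eps\langle c,\alpha\rangle\big)v_\alpha,
\]
and otherwise changes only terms of higher degree. This operator is invertible when $|x''|$ is small, depending on $\alpha$. So we can cancel that coefficient near $x''=0$ with a $v_\alpha$ that is flat along $\{\eps=0\}$. Cut off each $v_\alpha$ in $x''$, and take a Borel sum in $x'$. The new $\calR(w)$ is still flat along $\{\eps=0\}$, and each of its Taylor coefficients in $x'$ vanishes near $x''=0$. By Taylor's formula it is $\rho$-negligible.
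\end{proof}

\begin{lemma}\label{lem:quasi2}
If $\Phi$ is scalar and the cell is singular, there is a smooth invertible $T$ such that $T[\Phi+R]$ is a normal form plus a smooth matrix that is flat along $\{x'=0\}$.
\end{lemma}
\begin{proof}
After a constant conjugation, the semisimple part $S$ of $R(p)$ is diagonal. Using spectral projections, conjugate by a smooth function of $x''$ so that $R_0=R|_{x'=0}$ commutes with $S$.

The substitution $1+x'^\alpha t(x'')$ changes the coefficient of $x'^\alpha$ by $(\ad R_0-\langle c,\alpha\rangle)t$, and otherwise changes only terms of higher degree. This operator preserves the eigenspaces of $\ad S$. It is invertible on those whose eigenvalue is not $\langle c,\alpha\rangle$, and by \eqref{eq:disc} this holds on a neighborhood of $x''=0$ independent of $\alpha$. So Borel's lemma gives a smooth $T$ for which the Taylor series of $T[R]-S$ along $\{x'=0\}$ satisfies \eqref{eq:VN} formally.

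It remains to realize this series by a smooth solution $N$ of \eqref{eq:VN}. Each entry involves only the $\alpha$ for which $\langle c,\alpha\rangle$ has one fixed value $\gamma$. By Dickson's lemma, these $\alpha$ form finitely many translates of the monoid $\{\langle c,\alpha\rangle=0\}$, which is finitely generated. So the entry is a finite sum of terms $x'^\beta f_\beta$. Here $\langle c,\beta\rangle=\gamma$, and $f_\beta$ is a formal series in finitely many $V$-invariant monomials, with coefficients smooth in $x''$. Apply Borel's lemma to $f_\beta$, treating those monomials as independent variables.
\end{proof}

\section{Error analysis}\label{sec:error}

\begin{proposition}\label{prop:error}
Let $B=\Phi+S+N$ be a normal form, with $\Phi$, $\eps$, $\rho$ as in \S\ref{sec:quasi}. In a regular cell, assume that $\Phi$ is not scalar. If $E$ is $\rho$-negligible, there is an eventually smooth $F$ with $F(p)=1$ and $F[B+E]=B$. If the system is tame and $E$ is negligible with $\delta_K$ independent of $K$, then $F$ is smooth.
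\end{proposition}

The proof occupies \S\ref{subsec:red}--\ref{subsec:neumann}.

\subsection{Reductions}\label{subsec:red}
Suppose that the cell is singular. Choose a partition of unity $\chi_i$ on $\{x'\neq0\}$, homogeneous of degree zero in $x'$, with $|x'|\leq C|x_i|$ on the support of $\chi_i$. Then $\chi_iE$ is $\eps|x_i|$-negligible. We remove these terms one at a time. Removing one of them conjugates the others by an eventually smooth matrix, so they remain negligible.

We may therefore assume that $E$ is $\eps|x_1|$-negligible, where $x_1$ now denotes some moving variable. Dividing the system by $c_1$, we assume $c_1=1$. Redefine $\rho=\eps|x_1|^s$, with $s\geq1$ so large that $V\rho=\sigma\rho$ for a constant $\sigma\geq1$. The $\rho$-negligible functions are exactly the $\eps|x_1|$-negligible ones.

Form $U_0$ as in \eqref{eq:U0}, with $\tau=\log|x_1|$. It commutes with $\Phi$, and each derivative of $U_0^{\pm1}$ is bounded by a power of $|x_1|^{-1}$. So conjugation by $U_0$ preserves negligibility, and we may assume $S=N=0$.

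In either kind of cell, it now suffices to find a $\rho$-negligible $w$ with
\begin{equation}\label{eq:w}
(V-\phi_{jk})w_{jk}=(E(1+w))_{jk}
\end{equation}
near $p$. Indeed, $1+w$ then transforms $\Phi+E$ into $\Phi$, and we take $F=U_0(1+w)U_0^{-1}$. We work on the invariant set $\{\rho>0\}$ and extend $w$ by zero.

In a regular cell let $Y_i=\partial_{x_i}$. In a singular cell let $Y_1=V$ and $Y_i=|x_1|^{c_i}\partial_{x_i}$ for $i\neq1$. These fields commute with $V$ and with each other. They form a frame related to the coordinate frame by powers of $|x_1|$, so negligibility can be tested with them. Each $Y^\alpha\phi_{jk}$ is bounded by a power of $\rho^{-1}$.

Finally, multiply $E$ by a cutoff in $x'$ that equals $1$ near $x'=0$ and is supported where all moving variables have modulus at most $\delta/2$.

\subsection{The inhomogeneous scalar problem}\label{subsec:green}
Let $\varphi_t$ be the flow of $V$. Each $|x_i|$ is convex along an orbit, so every orbit meets the box in an interval. The integrals below are taken over that interval.

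Let $\phi=\phi_{jk}$. By (P2), either $\re\phi$ is bounded above, or $\re\phi\geq C^{-1}/|\eps'_{jk}|$ on the box. In these two cases define, respectively,
\[
\calG f(x)=\int_{t<0}e^{\int_t^0\phi(\varphi_rx)\dd r}f(\varphi_tx)\dd t,\qquad
\calG f(x)=-\int_{t>0}e^{-\int_0^t\phi(\varphi_rx)\dd r}f(\varphi_tx)\dd t .
\]
Then $(V-\phi)\calG f=f$. We use supremum norms over the invariant sets $\{|x''|<\delta_K\}$.

\begin{lemma}\label{lem:green}
There is a $K_0\geq1$ such that $\|\rho^{-K}\calG f\|\leq C_K\|\rho^{-K}f\|$ for all $K\geq K_0$, provided that $\delta_K$ is small enough. The constant $C_K$ stays bounded as the box shrinks. In the tame case $\delta_K$ may be taken independent of $K$.
\end{lemma}
\begin{proof}
In a regular cell $\rho$ is constant on orbits, the kernel is bounded, and the orbits have length at most $2\delta$. So consider a singular cell, where $\rho(\varphi_tx)=e^{\sigma t}\rho(x)$.

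If $\re\phi\leq C$, the integrand is at most $e^{(C-K\sigma)|t|}\rho(x)^K\|\rho^{-K}f\|$. This suffices for $K\geq C+1$.

In the other case, we claim that each orbit spends a bounded time in $\{\re\phi<K\sigma+1\}$. If $\eps'_{jk}$ contains a moving variable, that variable is bounded below on this set, and the claim follows. If it contains none, the set is disjoint from $\{|x''|<\delta_K\}$ for small $\delta_K$. Since $\re\phi>0$, we conclude that $\exp\int_0^t(K\sigma-\re\phi)\dd r\leq C_Ke^{-t}$.
\end{proof}

Suppose that $f$ is negligible and vanishes near the sides of the box where the integration starts. Then $\calG f$ vanishes near those sides too. The estimates above justify differentiation under the integral sign. Since $Y_i$ commutes with the flow, Fubini's theorem gives $Y_i\calG f=\calG(Y_if+(Y_i\phi)\calG f)$. By iteration,
\begin{equation}\label{eq:comm}
Y^\alpha\calG f=\calG\Big(Y^\alpha f+\sum_{\beta<\alpha}\binom\alpha\beta(Y^{\alpha-\beta}\phi)\,Y^\beta\calG f\Big).
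\end{equation}
In particular, $\calG f$ is negligible.

\subsection{The Neumann series}\label{subsec:neumann}
Let $\calG$ act on matrices entry by entry, with $\phi=\phi_{jk}$ in the $(j,k)$ entry. We have $E=O(\rho^{K_0})$, and $\sup\rho\to0$ as the box shrinks. So Lemma \ref{lem:green} lets us fix $\delta$ such that
\begin{equation}\label{eq:half}
\|\calG(Ev)\|\leq\tfrac12\|v\|\qquad\text{for all bounded }v .
\end{equation}
The same inequality holds on each smaller set $\{|x''|<\delta_K\}$. Put $w^{(0)}=1$, $w^{(r+1)}=\calG(Ew^{(r)})$ and $w=\sum_{r\geq1}w^{(r)}$. We claim that
\begin{equation}\label{eq:sum}
\sum_{r\geq1}\|\rho^{-K}Y^\alpha w^{(r)}\|<\infty\qquad\text{for all $\alpha$ and $K$,}
\end{equation}
on a set $\{|x''|<\delta_{\alpha,K}\}$ that does not depend on $r$.

We argue by induction on $|\alpha|$. By \eqref{eq:comm},
\begin{equation}\label{eq:rec}
Y^\alpha w^{(r+1)}=\calG\big(E\,Y^\alpha w^{(r)}+f^{(r)}\big).
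\end{equation}
The entries of $f^{(r)}$ are combinations of entries of $(Y^{\alpha-\beta}E)Y^\beta w^{(r)}$ and of terms $(Y^{\alpha-\beta}\phi_{jk})Y^\beta w^{(r+1)}_{jk}$, with $\beta<\alpha$. For $\alpha=0$ we have $f^{(r)}=0$. The inductive hypothesis gives $\sum_r\|\rho^{-K}f^{(r)}\|<\infty$ for every $K$. By \eqref{eq:half} and Lemma \ref{lem:green},
\[
\|Y^\alpha w^{(r+1)}\|\leq\tfrac12\|Y^\alpha w^{(r)}\|+C\|\rho^{-K_0}f^{(r)}\| .
\]
Hence $\sum_r\|Y^\alpha w^{(r)}\|<\infty$. Since $\rho^{-K}E$ is bounded, a second application of Lemma \ref{lem:green} to \eqref{eq:rec} gives \eqref{eq:sum}.

Thus $w$ is $\rho$-negligible, and it solves \eqref{eq:w} where the cutoff equals $1$. Under the last hypothesis of Proposition \ref{prop:error}, no step requires shrinking in $x''$ as $\alpha$ and $K$ grow, so $w$ is smooth. This proves the proposition. \qed

\subsection{The phases}
\begin{lemma}\label{lem:phase}
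If $\phi\in\calM$, then $V\theta=\phi$ has a solution $\theta\in\calM+\tau\calM$. This holds in both the analytic and the smooth class.
\end{lemma}
\begin{proof}
In a regular cell, integrate in $x_m$. Suppose that the cell is singular. In the analytic class, integrate the Laurent series term by term. A term $x^\alpha$ gives $x^\alpha/\langle c,\alpha\rangle$, or $\tau x^\alpha$ if $\langle c,\alpha\rangle=0$. The series converges because the $c_i$ are rational.

In the smooth class write $\phi=f/\mu$, where $\mu$ is a monomial and $V\mu=\gamma\mu$. With $\theta=t/\mu$, we must solve $(V-\gamma)t=f$. As in Lemma \ref{lem:quasi2}, write $f=(V-\gamma)t_0+f_0+f_\infty$ with smooth terms, where $Vf_0=\gamma f_0$ and $f_\infty$ is flat along $\{x'=0\}$. Then $(V-\gamma)(\tau f_0)=f_0$. For $f_\infty$, use the partition $\chi_i$ and the operator $\calG$, with the constant $\gamma$ in place of $\phi_{jk}$. The result is smooth by \eqref{eq:comm}.
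\end{proof}

\section{Main proof}\label{sec:main}

\begin{proposition}\label{prop:normal}
For a prepared system there is an $F$, with $F^{\pm1}$ eventually smooth, such that $F[\Phi+R]$ is a normal form. If the system is tame, $F$ is smooth.
\end{proposition}
\begin{proof}
Suppose first that $\Phi$ is scalar. In a regular cell, solve $\partial_{x_m}F=RF$ with $F=1$ on $\{x_m=0\}$. In a singular cell, apply Lemma \ref{lem:quasi2} and then Proposition \ref{prop:error}.

Otherwise, use induction on $n$. Lemma \ref{lem:quasi1} gives two smaller prepared systems, coupled by a $\rho$-negligible error. They are tame if the original system is. By induction, some $F_1\oplus F_2$ puts both blocks in normal form. The conjugated error is still $\rho$-negligible, and Proposition \ref{prop:error} removes it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{prop:reduced} and Lemma \ref{lem:prep} at each point of $[0,Z]\times\{0\}$, or of $\mathcal K$, and patch by compactness. At each point of the result, some $T\in\mathrm{GL}_n(\calM)$ transforms the system into a prepared one. Proposition \ref{prop:normal} gives $F$ and a normal form $\Phi+S+N$.

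By Lemma \ref{lem:phase} there is a diagonal $\Theta_0$ with $V\Theta_0=\Phi$. We choose its entries to be equal whenever those of $\Phi$ are, so that $U_0$ commutes with $\Phi$ and $\Theta_0$. By \eqref{eq:U0}, $U_0e^{\Theta_0}$ is a fundamental matrix for the normal form. This gives \eqref{eq:U}, with $\Theta=\tau S+\Theta_0$.

In setting (i), every cell other than the one at the low corner is regular or has both variables moving. So the system is tame there, and $F$ is smooth.
\end{proof}

\appendix

\section{The initial value problem}\label{app:ivp}

We deduce Theorem \ref{thm1} from Theorem \ref{thm2}(i).

For part (a), put $G=TFe^{\tau N}$. We need only show that $e^{\pm\tau N}$ is polyhomogeneous at a corner $p$ other than the low corner. Near $p$, the interior of each edge is an orbit of $V$ with $p$ in its closure. So the eigenvalues of $N$ vanish on both edges. By the Cayley--Hamilton theorem, $N^n$ is divisible by $x_1x_2$, in the ramified coordinates. Taylor's formula gives
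\[
e^{\pm\tau N}=\sum_{r<Kn}\frac{(\pm\tau N)^r}{r!}+(\pm\tau N)^{Kn}\int_0^1\frac{(1-s)^{Kn-1}}{(Kn-1)!}\,e^{\pm s\tau N}\dd s .
\]
The sum is polyhomogeneous. The remainder, and its derivatives along vector fields tangent to the boundary, are $O((x_1x_2)^{K-C})$, with $C$ independent of $K$. This proves (a).

For part (b), note that the lift $\Gamma_0$ of $\{z=Z\}$ meets the chain of edges transversally, at an interior point of an edge. Cover the part of the chain between $\Gamma_0$ and $p$ by cells $\Omega_0,\dots,\Omega_r$, in order, with fundamental matrices $G_ie^{\Theta_i}$. Choose curves $\Gamma_i\subset\Omega_{i-1}\cap\Omega_i$, each transversal to an edge at an interior point. Parametrize them by $h$. Polyhomogeneous functions restrict to polyhomogeneous functions of $h$ on these curves. Conversely, polyhomogeneous functions of $h$ are polyhomogeneous on $X$, because $h$ is a monomial in each cell.

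For small $h$, a solution $u$ satisfies
\begin{equation}\label{eq:connection}
u=G_i\,\exp\big(\Theta_i-\Theta_i|_{\Gamma_i}\big)\,\big(G_i|_{\Gamma_i}\big)^{-1}\,u|_{\Gamma_i}\qquad\text{in }\Omega_i .
\end{equation}
Restricting this formula to $\Gamma_{i+1}$ shows inductively that each $u|_{\Gamma_i}$ is exponential-polyhomogeneous. Hence so is $u$ in each $\Omega_i$. Its phases are those of the initial data plus sums of increments of entries of the $\Theta_i$. The same formula, with $G_r=TFe^{\tau N}$, continues $u$ into the cell at the low corner. \qed

\section{Smooth coefficients}\label{app:smooth}

We prove Theorem \ref{thm3}. Proposition \ref{prop:normal}, Lemma \ref{lem:phase} and Appendix \ref{app:ivp} apply to smooth data. So it suffices to reach a prepared system.

We first record a computation for $u''=Qu$. With $V=\ell\partial_z$, the equation reads $V^2u=\ell^2Qu+(V\ell/\ell)Vu$. If $\ell^2Q$ is smooth, the system for $(u,Vu)$ is prepared, with $\Phi=0$. Suppose instead that
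\begin{equation}\label{eq:Q}
\ell^2Q=\varsigma\eps^{-2}+\text{smooth},\qquad\varsigma=\pm1,
\end{equation}
where $\eps$ is a monomial vanishing at $p$, with a smooth real unit allowed. The system for $(u,\eps Vu)$ then has matrix $\eps^{-1}\left(\begin{smallmatrix}0&1\\\varsigma&0\end{smallmatrix}\right)$ plus a smooth term. A constant conjugation makes it prepared, with $\Phi=\eps^{-1}\diag(\sqrt\varsigma,-\sqrt\varsigma)$.

\begin{proof}[Proof of (a)]
Let $p\in X_0$ lie on $\{h=0\}$. After a power substitution, write $\ell^2z^{-a}h^{-b}W=f/\mu$, with $f$ smooth and real and $\mu$ a pure monomial. By hypothesis, $f$ is not flat at $p$ along any boundary line on which $\mu$ vanishes. So the Taylor series of $f$ and $\mu$ are coprime, and the formal ideal they generate contains a power of the maximal ideal.

By Nakayama's lemma, the ideal $(f,\mu)$ of smooth germs contains the same power. It therefore equals $(f^0,\mu)$ for a Taylor polynomial $f^0$ of $f$ of high degree. Apply Lemma \ref{lem:princ} to $f^0,\mu$. At each point over $p$, the function $f/\mu$ is then smooth or is a real unit times a quotient of monomials. This persists under further blowups, and under multiplication by $g^2$. Patch, and apply Lemma \ref{lem:toric} at the corners. Since $\ell/z$ is smooth in every cell, the term $\ell^2z^{-2}\psi$ is smooth. So at each point either $\ell^2Q$ is smooth or \eqref{eq:Q} holds.
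\end{proof}

\begin{proof}[Proof of (b)]
Write the equation as $h\partial_zv=\mathsf Cv$, with $\mathsf C$ a smooth companion matrix. Fix $z_0$, and put $x=|z-z_0|$. Blow up $(z_0,0)$, and then repeatedly blow up the corners on the lift of $\{h=0\}$. After $s$ steps, those corners have coordinates $(x,h/x^s)$. At every other point over $(z_0,0)$, the function $(z-z_0)^s/h$ is smooth. It suffices to obtain a reduced system satisfying \eqref{eq:star} at each point, since the proof of Lemma \ref{lem:prep} then applies.

Consider first one of those corners, with $V=x\partial_x$ at fixed $h$. Call a function \emph{moderate} if it is a power of $x$ times a smooth function of $(x^{1/q},h)$. The Vandermonde matrix of the $\xi_j$ and its inverse are moderate. They transform the system into $h^{-1}\Lambda+B$, where $\Lambda=\pm x\diag(\xi_j)$ and $B$ is moderate. Let $B^\rmd$ now denote the diagonal of $B$, and let $B^\rmo=B-B^\rmd$. There is a moderate $w(x)$ with $[\Lambda,w]=-B^\rmo(x,0)$. Then
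\[
(1+hw)[h^{-1}\Lambda+B]=h^{-1}\Lambda+B^\rmd(x,0)+(1+hw)^{-1}hB_1 ,
\]
with $B_1$ moderate. None of these functions depends on $s$. For large $s$, the matrices $hw$ and $hB_1$ are smooth and vanish at the corner. So the system is reduced, with $\Phi=h^{-1}\Lambda+B^\rmd(x,0)$.

Increasing $s$ if necessary, each $\phi_{jk}$ with $j\neq k$ is a unit times a quotient of monomials. The same holds for $\re\phi_{jk}$, unless $\re(\xi_j-\xi_k)$ vanishes identically. In that case $\re\phi_{jk}$ is a moderate function of $x$ alone, so it is smooth or is a unit times a negative power of $x$. Thus \eqref{eq:star} holds.

Now fix $s$, and let $\mathsf C^0$ be the Taylor polynomial of $\mathsf C$ at $(z_0,0)$ of degree $sn^2$. At the remaining points over $(z_0,0)$, the matrix $h^{-n^2}(\mathsf C-\mathsf C^0)$ is smooth. Apply Proposition \ref{prop:key}, with $\eps=h$, to $h\partial_zv=\mathsf C^0v$, and then arrange \eqref{eq:star}. The entries of $h^{n(n-1)/2}T^{\pm1}$ lie in $\calO$. So $\ell h^{-1}T^{-1}(\mathsf C-\mathsf C^0)T$ is smooth, and it can be absorbed into $R$.
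\end{proof}

\begin{proof}[Proof of (c)]
Extend the coefficients smoothly past $z=Z$ if necessary. We take $V=z\partial_z$, so that
\[
z^2Q=\varsigma W(z)\,(hz^{-\nu})^{-2}+z^2\psi,\qquad\nu=(\kappa+2)/2 .
\]
In each chart, adjoin as new boundary variables the finitely many positive powers of the old ones that occur here. Each is an eigenfunction of $V$. We obtain a cell of higher dimension, with real weights and smooth data, in which our chart is an invariant surface. Smooth functions on this cell restrict to polyhomogeneous functions on the surface.

At interior points of edges the cell is regular. At the high corner all variables are moving. At the low corner all weights are nonnegative. So \eqref{eq:disc} holds in every singular cell.

By \eqref{eq:M}, at each point of $X$ either $z^2Q$ is smooth, or \eqref{eq:Q} holds with $\eps=hz^{-\nu}W^{-1/2}$. The system is tame, except at the low corner when $\kappa=-2$. Wherever \eqref{eq:Q} holds, $N$ commutes with $\Phi$ and so is diagonal. We then absorb $\tau N$ into $\Theta$. This proves everything except the claim about the low corner for $\kappa>-2$.

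At that corner $\Phi=0$ and $F$ is smooth. On $\be$, the matrix $N$ commutes with $S$, and $S+N$ is conjugate to $\left(\begin{smallmatrix}0&1\\z^2\psi&1\end{smallmatrix}\right)$. If $z^2\psi$ is constant on $\be$, the eigenvalues of $N$ take finitely many values there, so they vanish by continuity. They are constant on orbits, and every orbit in the chart tends to $\be$. Hence $N$ is nilpotent throughout the chart, and $e^{\pm\tau N}$ is a polynomial in $\tau$ with polyhomogeneous coefficients. Theorem \ref{thm1}(a) follows at the low corner, and \eqref{eq:connection} gives (b).
\end{proof}

\end{document}
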